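# Provable Mpemba Effects in Quantum Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of random circuits of free gates have suggested that, starting from product states, coherence and imaginarity show a quantum Mpemba effect while non-Gaussianity and magic do not. We prove that all four resources show it. Our results hold in the thermodynamic limit, and in each case the ratio of the two relaxation curves tends to zero. For coherence the effect occurs for every pair of tilt angles. For tilted states under real hopping gates, imaginarity and non-Gaussianity are the same quantity and cross together. Generic free gates also support the effect: random matchgates separate stretched-exponential from algebraic relaxation, and uniformly random Clifford circuits give two pure product states different exponential decay rates of mana. Finally, we prove a Pontus–Mpemba effect for all four resources. Haar-random preheating gives a lasting advantage for coherence, but it eventually slows the loss of imaginarity and non-Gaussianity.

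***Introduction.***— In a Mpemba effect, a system that starts farther from equilibrium overtakes one that starts closer [1]. In closed quantum systems, the quantum Mpemba effect (QME) was found in the local restoration of a broken symmetry [2], and later in charge-conserving random circuits [3]. In the related quantum Pontus–Mpemba effect (QPME), a preliminary heating stage speeds up relaxation [4]. Resource theories give these phenomena a common language [5].

Aditya, Summer, Sierant and Turkeshi [6] brought this language to four resources behind quantum complexity. Their simulations showed a QME for coherence and imaginarity, none for non-Gaussianity or magic, and a QPME for all four. They left an analytical theory open.

Later work studied local resource spreading numerically [7]. Magic Mpemba effects were reported in the *generation* of magic by non-Clifford dynamics [8], and in localized dynamics on a quantum processor [9]. The closest analytical work is by Yamashika, Ares and Calabrese [10]. They explain the asymmetry QME of stabilizer states in U(1) Clifford circuits through particle encounters, using a typical-distance estimate and an annealed approximation. Stretched-exponential decay of charged operators in diffusive circuits was found in Ref. [11]. To our knowledge, no lasting crossing has been proved for the circuits of Ref. [6], and none has been found there for magic.

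Here we prove such crossings for all four resources, with the monotones of Ref. [6] and without replica, large-dimension or hydrodynamic approximations. In particular, *non-Gaussianity and magic do show the QME from product states under free dynamics*. We also determine when the Haar preheating of Ref. [6] keeps its advantage for the three qubit resources. All proofs are in the End Matter.

***Quantum Resources and Mpemba Effects.***— We use the brickwork circuits of Ref. [6]. Each two-site gate is drawn independently from a free ensemble with probability $\epsilon\in(0,1]$, and is the identity otherwise. The subsystem $A=\{1,\dots,N_A\}$ has any fixed size and lies in the bulk of an infinite chain, with complement $B$. We write $\overline M(t)=\mathbb E\,M(\rho_A(t))$ for the circuit average of a monotone after $t$ layers. The constants $c,C>0$ never depend on $t$.

On qubits, the monotones of coherence, imaginarity and non-Gaussianity are

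$$\mathcal C=S(\rho^D)-S(\rho),\qquad \mathcal I=S(\mathrm{Re}\,\rho)-S(\rho),\qquad \mathcal{NG}=S(\rho_G)-S(\rho).$$

Here $\rho^D$ is the diagonal part of $\rho$, and $\rho_G$ is the parity-even Gaussian state with the same covariance matrix. Each monotone is the relative entropy from $\rho$ to its reference state $\sigma$. The Pinsker and Fannes inequalities therefore give

$$\tfrac12\|\rho-\sigma\|_1^2\le M\le C\|\rho-\sigma\|_1^{1/2}.\tag{1}$$

On qutrits, magic is measured by the mana $\mathcal M=\log_2\sum_u|W(u)|$, where $W$ is the discrete Wigner function. Mana is additive, Clifford invariant and nonincreasing under partial trace [12]. For one qutrit, with $\omega=e^{2\pi i/3}$,

$$W(z,p)=\tfrac13\big[\rho_{zz}+2\,\mathrm{Re}(\omega^p\rho_{z+1,z-1})\big].\tag{2}$$

We say that state 1 *overtakes* state 2 if

$$M_1(0)>M_2(0)\qquad\text{and}\qquad \lim_{t\to\infty}\overline M_1(t)/\overline M_2(t)=0 .$$

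This implies the QME as defined in Ref. [6], and it excludes a later recrossing.

***Quantum Mpemba Effects.***— We start with coherence. The ensemble $\mathcal G_C$ of Ref. [6] applies the identity or SWAP, which we take to be equally likely, followed by uniformly random diagonal phases. The initial states are $(e^{-i\theta Y/2}|0\rangle)^{\otimes N}$. Label the qubits and follow them through the SWAPs. Let $R_x(t)$ count the distinct labels that have shared an applied gate with the label ending at site $x$.

**Theorem 1 (coherence).** *For $0<\theta\le\pi/2$, up to constant factors,*

$$\overline{\mathcal C}_\theta(t)\asymp\sum_{x\in A}\mathbb E\big(1-\tfrac12\sin^2\theta\big)^{R_x(t)}=e^{-\Theta(\sqrt t)}.\tag{3}$$

*For every pair $0<\theta_2<\theta_1\le\pi/2$, the state $\theta_1$ overtakes $\theta_2$.*

Each new partner dephases a qubit, and a more coherent partner does so more strongly. This is the encounter mechanism of Ref. [10], here made rigorous for non-stabilizer states.

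Next consider the imaginarity ensemble $\mathcal G_I$ of Ref. [6]. Its gates are $e^{-i\alpha(X\otimes Y-Y\otimes X)/2}$ with $\alpha$ uniform in $[0,2\pi]$, and the initial states are $(e^{-i\theta X/2}|0\rangle)^{\otimes N}$. These gates are both real and Gaussian, so they are free for two resources.

**Theorem 2 (imaginarity and non-Gaussianity).** *In every realization of this circuit, $\mathcal I(\rho_A(t))=\mathcal{NG}(\rho_A(t))$. For $0<\theta\le\pi/2$ and $t\ge1$,*

$$\tfrac12\sin^2\theta\,(\cos\theta)^{C_0\sqrt t}\le\overline{\mathcal I}_\theta(t)\le Ce^{-c\sqrt t},\tag{4}$$

*where $C_0$ depends only on $\epsilon$. Hence, for both resources, every $\theta_1\in(0,\pi/2]$ overtakes all sufficiently small $\theta_2>0$.*

Both monotones reduce to the parity asymmetry of $\rho_A$, a quantity studied under Hamiltonian dynamics in Ref. [13].

The effect does not need special Gaussian gates. Let $\mathcal G_{\rm NG}$ consist of matchgates that rotate their four Majorana operators by a Haar-random element of $SO(4)$. A *quartic cumulant* is the expectation of four distinct Majoranas minus its Wick value.

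**Theorem 3 (generic matchgates).** *Let $N_A\ge2$. Under $\mathcal G_{\rm NG}$, a tilted state with $0<\theta<\pi/2$ obeys $\overline{\mathcal{NG}}(t)\le Ce^{-c\sqrt t}$. Any state with a nonzero quartic cumulant obeys $\overline{\mathcal{NG}}(t)\ge c\,t^{-2}$ at large $t$.*

Two families have such a cumulant and arbitrarily small initial non-Gaussianity:

- homogeneous mixed product states with Bloch vector $r(\sin\theta,0,\cos\theta)$ and small $r>0$;
- pure products of cells $\cos\vartheta|0000\rangle+\sin\vartheta|1111\rangle$ with small $\vartheta>0$.

Every tilted state in the theorem overtakes members of both families. Algebraic decay of cumulants is familiar from Gaussification [14]. The point here is that tilted states carry non-Gaussianity without any quartic cumulant.

We turn to magic and the tilted qutrit states of Ref. [6], built from $\psi_\theta=e^{-i\theta(X+X^\dagger)}|0\rangle$. Let $\mathcal G_D$ be the subgroup of two-qutrit Clifford gates generated by SWAP and the diagonal Clifford gates, sampled uniformly.

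**Theorem 4 (magic, tilted states).** *Under $\mathcal G_D$, every $\theta_1\in(0,\pi/9]$ overtakes all sufficiently small $\theta_2>0$.*

The full Clifford group conserves no charge, so a different mechanism is needed. Consider

$$\chi_\vartheta=\cos(\vartheta/2)|0\rangle-i\sin(\vartheta/2)|1\rangle,\qquad 0<\vartheta\le\pi/2 .$$

By Eq. (2), its mana is $\log_2(1+\sin\vartheta/\sqrt3)$.

**Theorem 5 (magic, uniform Clifford circuits).** *Let $\epsilon=1$, with gates uniform in the two-qutrit Clifford group.*

*(a) If a pure qutrit state $\varphi$ has nonzero overlap with all twelve stabilizer states, then $\varphi^{\otimes N}$ obeys $\overline{\mathcal M}(t)\le Ct\,(0.158)^t$ for $t\geq1$.*

*(b) If $\sin\vartheta\ge0.767$, then $\chi_\vartheta^{\otimes N}$ obeys $\overline{\mathcal M}(t)\ge\Lambda^te^{-O(t^{2/3})}$, where*

$$\Lambda=\frac{9(9\kappa+1)^2}{2500\,\kappa}>0.15808,\qquad \kappa=\frac{\big(1+3\sin\vartheta+\sqrt{4-3\sin^2\vartheta}\big)^2-1}{80}.$$

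*Thus every such $\varphi$ with more mana than $\chi_\vartheta$ overtakes it, and the ratio decays exponentially.*

For example, $\chi_{\pi/2}$ has $\Lambda>0.164$. It is overtaken by almost every state near $(|0\rangle-|1\rangle)/\sqrt2$, whose mana is $\log_2(5/3)$.

The tilted state $\psi_{\pi/9}$ of Ref. [6] also qualifies as $\varphi$. It is Fourier equivalent to $(e^{-i\pi/3},1,1)/\sqrt3$, which has no vanishing stabilizer overlap and has mana $\log_2(13/9)$. It therefore overtakes $\chi_\vartheta$ with $\sin\vartheta=0.768$.

The mechanism is as follows. A generic state leaves negativity in $A$ only if *two* independent Pauli strings stay short. The state $\chi_\vartheta$ has an empty level. *One* short string carries that zero into $A$, and then any off-diagonal element, however small, makes $W$ negative.

***Pontus-Mpemba Effects.***— We now compare $T+\tau$ free layers with $T$ preheating steps followed by $\tau$ free layers. We call the QPME *persistent* if the preheated route has more resource at $\tau=0$, while its ratio to the direct route vanishes as $\tau\to\infty$.

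We consider two kinds of preheating. *On-site preheating* raises the tilt from $\theta$ to $\theta_1$. *Haar preheating* is the protocol of Ref. [6]: Haar-random brickwork circuits act separately in $A$ and $B$, with dilutions $\epsilon_A,\epsilon_B>0$.

**Theorem 6.** *(a) In the settings of Theorems 1, 2 and 4, fix $T\geq1$ and $\theta_1$. On-site preheating gives a persistent QPME for all sufficiently small $\theta>0$.*

*Now use Haar preheating with $N_A\ge2$ and $T\ge2$.*

*(b) For coherence under $\mathcal G_C$, the QPME is persistent for all sufficiently small $\theta>0$.*

*(c) For imaginarity under $\mathcal G_I$ and non-Gaussianity under $\mathcal G_{\rm NG}$, with $0<\theta<\pi/2$, the ratio of the preheated to the direct route diverges as $\tau\to\infty$.*

Part (a) covers all four resources. Part (c) shows that, in the bulk of an infinite chain, any advantage from Haar preheating is temporary for these two resources. The preheating populates slow modes that the tilted state leaves empty.

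***Conclusion.***— Coherence, imaginarity, non-Gaussianity and magic all show the QME from homogeneous product states, and all admit a persistent QPME. Whether a crossing occurs is decided by the states and the gates, and none of the four resources forbids it.

Our statements concern circuit averages at late times, so they do not conflict with the small-chain data of Ref. [6]. We have not estimated crossing times. In Theorem 5 the average is carried by exponentially rare circuits, and the slow state has an exactly empty level. By continuity, the reversed ordering survives small perturbations of that state over any finite time window.

Two questions remain open. One is whether two states of the family $\psi_\theta$ cross under uniform Clifford gates. The other is whether two pure tilted states cross under $\mathcal G_{\rm NG}$.

## End Matter

***Stirring Estimates.***— In the *stirring process*, each gate exchanges its two labels with probability $r=\epsilon/2$. We also use a version with two labels per site, in which an applied gate permutes its four labels uniformly. In both versions the site $\xi$ of one label performs the same walk.

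Let $\sigma=\pm1$ point to the label's next partner site. A hop sends $(\xi,\sigma)$ to $(\xi+\sigma,\sigma)$, and otherwise the pair becomes $(\xi,-\sigma)$. So $\xi+\frac{r}{2(1-r)}\sigma$ is a martingale with increments bounded by one and constant conditional variance $r/(1-r)$. It satisfies the central limit theorem, and Azuma's inequality gives

$$\Pr\big[\max_{s\le t}|\xi_s-\xi_0|\ge m+1\big]\le2e^{-m^2/2t}.\tag{5}$$

**Lemma 1.** *We have $\mathbb E R_x(t)\le C\sqrt t$. Let $f,g\ge0$, with $f$ bounded, $f(n)/g(n)\to0$, and $g(n)\ge b^n$ at large $n$ for some $b\in(0,1)$. Then $\mathbb Ef(R_x)/\mathbb Eg(R_x)\to0$ as $t\to\infty$.*

*Proof.* Read the circuit backward from site $x$. A label at distance $d$ can meet the tagged label only if one of the two moves by at least $(d-1)/2$. Summing Eq. (5) over all labels gives the first claim.

If the tagged label hops in $k+1$ consecutive layers, it moves at maximal speed and meets $k+1$ distinct labels. Hence

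$$\Pr[R_x\le k]\le(1-r^{k+1})^{\lfloor t/(k+1)\rfloor},$$

which decays exponentially for fixed $k$. By Jensen's inequality, $\mathbb Eg\ge b^{C\sqrt t}-Ce^{-ct}$. For any $\delta>0$ there is a $k$ with $\mathbb Ef\le\delta\,\mathbb Eg+(\sup f)\Pr[R_x\le k]$. Dividing by $\mathbb Eg$ proves the second claim. ∎

The averaged action of layer $s$ on a density is $L_s=(1-\epsilon)\mathbb 1+\epsilon\Pi_s$, where the orthogonal projector $\Pi_s$ averages within each gate.

**Lemma 2.** *Let $n_x\in[0,1]$ be variables on the chain, one or two per site. Initially they equal $1$ to the left and $0$ to the right of a fixed bounded set. Suppose that, given the past, the gates update their variables independently and conserve their sums, with $\mathbb E[n(s)\,|\,\text{past}]=L_sn(s-1)$. Define*

$$\mathcal J=\sum_x\big[n_x(1-n_{x+1})+n_{x+1}(1-n_x)\big].$$

*Then $\mathbb E\,e^{-\beta\mathcal J(t)}\le Ce^{-c\sqrt t}$ for every $\beta>0$. The proof uses only the terms with $|x|\le t$.*

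*Proof.* For a test vector $g$, set $g_t=g$ and $g_{s-1}=L_sg_s$. Then $g_s\cdot n(s)$ is a martingale. Each gate contributes an increment of size at most twice the norm of $(1-\Pi_s)g_s$ on that gate. Moreover,

$$\|g_s\|^2-\|g_{s-1}\|^2\ge\epsilon\|(1-\Pi_s)g_s\|^2.$$

Telescoping and applying Azuma's inequality gives

$$\Pr\big[g\cdot(n-\mathbb En)\ge u\big]\le e^{-\epsilon u^2/(8\|g\|^2)}.\tag{6}$$

By the central limit theorem, $\mathbb En_x(t)\in[\frac14,\frac34]$ on a window of $\ell=\lfloor c\sqrt t\rfloor$ variables, once $t$ is large. Round $n_x$ to $\eta_x\in\{0,1\}$ on this window. The $x$th term of $\mathcal J$ is at least $|n_x-\eta_x|$, and it is at least $1/2$ if $\eta_x\ne\eta_{x+1}$.

Suppose $\mathcal J\le\delta\ell$ with $\delta\le1/8$. Then $\eta$ has at most $2\delta\ell$ jumps. Taking $g=2\eta-1$ on the window and zero elsewhere,

$$g\cdot(n-\mathbb En)=\sum_x|\eta_x-\mathbb En_x|-\sum_x|\eta_x-n_x|\ge\ell/8 .$$

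There are at most $2\cdot2^{H(2\delta)\ell}$ such patterns $\eta$, where $H$ is the binary entropy. By Eq. (6), each satisfies this inequality with probability at most $e^{-\epsilon\ell/512}$. For small $\delta$ the union bound gives $\Pr[\mathcal J\le\delta\ell]\le Ce^{-c\ell}$, and the claim follows. ∎

**Lemma 3.** *For fixed $k$-element sets $I$ and $I'$, stirring carries $I$ to $I'$ with probability at least $c\,t^{-k/2}$ at large $t$.*

*Proof.* On $k$-element sets each layer is a symmetric stochastic matrix. It is the square of the layer with dilution $1-\sqrt{1-\epsilon}$. For odd $t$, the transition matrix therefore has the form $BB^{\mathsf T}$ with $B$ stochastic, and the return probability is $\sum_{I''}B(I,I'')^2$. By Eq. (5), half of the mass of $B(I,\cdot)$ lies on at most $Ct^{k/2}$ sets. Cauchy–Schwarz gives the bound for $I'=I$. A bounded number of further layers then carries $I$ to $I'$ with probability at least $c$. ∎

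***Coherence and Magic under Phase-Dressed SWAPs.***— Both circuits equal a permutation of labels times one- and two-body diagonal phases, as in the spin gases of Ref. [15]. Given the encounter graph, the coupling $\phi_{jk}$ of two labels is uniform if they have met and zero otherwise. Different couplings are independent.

*Proof of Theorem 1.* The diagonal of $\rho_A$ is a fixed, strictly positive product distribution $\pi$. For $z\ne z'$,

$$|\rho_{zz'}|^2=\pi_z\pi_{z'}\prod_{k}\big(1-\sin^2\theta\,\sin^2\beta_k\big),\qquad \beta_k=2\sum_{j}\phi_{jk}(z_j-z'_j).$$

Here $j$ runs over the labels that end in $A$, and $k$ over all the others. The angle $\beta_k$ is uniform if $k$ has met some $j$ with $z_j\neq z_j'$, and it is zero otherwise. The average over couplings is thus $\pi_z\pi_{z'}\lambda^m$, where $\lambda=1-\frac12\sin^2\theta$ and $m$ counts such labels $k$.

If $z$ and $z'$ differ at $x$, then $m\ge R_x-N_A$. If they differ only there, then also $m\le R_x$.

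Equation (1) and the standard bound $D(\rho\|\sigma)\le\log_2\mathrm{Tr}(\rho^2\sigma^{-1})$ give $\mathcal C\asymp\sum_{z\ne z'}|\rho_{zz'}|^2$. This proves the first relation in Eq. (3). Lemma 1 gives $\mathbb E\lambda^{R_x}\ge\lambda^{C\sqrt t}$.

For the upper bound, read the circuit backward and mark the labels that start at or to the left of the tagged one. Their indicator differs from a step in at most $R_x$ places. So $\mathcal J\le2R_x+1$, and Lemma 2 applies.

Finally, $\mathcal C(0)=N_AH(\sin^2\frac\theta2)$ increases with $\theta$, while $\lambda$ decreases. Lemma 1 with $f(n)=\lambda_1^n$ and $g(n)=\lambda_2^n$ completes the proof. ∎

*Proof of Theorem 4.* The state is $\psi_\theta=(a,b,b)$ up to a phase, with $a=(2+e^{-3i\theta})/3$ and $b=(e^{-3i\theta}-1)/3$. For $0<\theta\le\pi/9$, the number $\eta=\langle Z\rangle=(1+2\cos3\theta)/3$ lies in $(0,1)$.

The couplings now take values in $\mathbb Z_3$, and $|\rho_{zz'}|=\sqrt{\pi_z\pi_{z'}}\,\eta^{\nu}$. Here $\nu$ counts the outside labels $k$ with $\sum_j\phi_{jk}(z_j-z_j')\ne0$. Given the encounter graph, $\nu$ is binomial with $m$ trials and success probability $2/3$.

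Fix $\theta_1$. The diagonal part of $\rho_A$ has a strictly positive Wigner function. So there is a $\nu_1$ such that the mana vanishes unless some pair $z\ne z'$ has $\nu\le\nu_1$. Since mana is bounded,

$$\overline{\mathcal M}_{\theta_1}\le C\sum_{x\in A}\mathbb E\big[(1+R_x)^{\nu_1}3^{-R_x}\big].$$

The state of a single site $x$ is $\eta^\nu|\psi_\theta\rangle\langle\psi_\theta|+(1-\eta^\nu)\,\mathrm{diag}(\pi)$, up to a diagonal Clifford gate. Here $\nu$ is binomial with $R_x$ trials. By Eq. (2),

$$\min_pW(1,p)\le\tfrac13|b|\big(|b|-\eta^\nu|a|\big).$$

At $\nu=0$ this is negative, so the initial mana is positive. For all small $\theta_2$ it is also negative at $\nu=\nu_1+1$. Hence, for every $x\in A$,

$$\overline{\mathcal M}_{\theta_2}\ge c\,\mathbb E\Big[\tbinom{R_x}{\nu_1+1}3^{-R_x}\Big].$$

Lemma 1 sends the ratio to zero. The initial mana tends to zero as $\theta_2\to0$, which gives the initial ordering. ∎

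***Imaginarity and Non-Gaussianity.***— A global $Z$ rotation commutes with $\mathcal G_I$ and preserves $\mathcal{NG}$. In the estimates we may therefore use the Bloch vector $(\sin\theta,0,\mu)$, with $\mu=\cos\theta$. Let $a_x$ and $b_x$ be the Jordan–Wigner Majoranas ending in $X_x$ and $Y_x$.

The tilted state is Gaussian on even observables, a fact used in Ref. [2]. We need its covariance. The one-site identities

$$(X+i\mu Y)\psi=\sin\theta\,\psi,\qquad(\mu X+iY)\psi=\sin\theta\,Z\psi$$

show that $(a_{x+1}-\mu a_x)-i(b_x-\mu b_{x+1})$ annihilates the state. Let $\mathsf S$ be the shift on $\ell^2(\mathbb Z)$. Since $1-\mu\mathsf S$ is invertible, these operators span a complete set of annihilation operators. Even observables thus obey Wick's theorem, with

$$i\langle a_xb_y\rangle=G_{xy},\qquad G=(\mathsf S-\mu)(1-\mu\mathsf S)^{-1},$$

and with $\langle a_xa_y\rangle=\langle b_xb_y\rangle=\delta_{xy}$. The matrix $G$ is real and orthogonal.

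Under any matchgate circuit, the parity-even part $\rho_+$ of $\rho_A$ therefore equals $\rho_G$, so

$$\mathcal{NG}=S(\rho_+)-S(\rho_A).\tag{7}$$

*Proof of Theorem 2.* Complex conjugation acts on the $X$-tilted state as the global parity. The gates commute with both operations. So $\mathrm{Re}\,\rho_A=\rho_+$, and $\mathcal I=\mathcal{NG}$ by Eq. (7). The initial value is $H\big(\frac{1+\cos^{N_A}\theta}{2}\big)$, which increases with $\theta$. It remains to prove Eq. (4).

*Lower bound.* Conjugating a gate by $Z_x$ sends $\alpha\to-\alpha$. We may thus insert independent random $Z$ gates at all spacetime points without changing $\mathbb E\langle X_1(t)\rangle^2$.

Expand $\langle X_1(t)\rangle$ in Pauli paths, and group the paths by the spacetime set on which they carry $X$ or $Y$. Different groups are orthogonal under the random insertions, as in Ref. [16]. Keep only the groups with a single $X$ at each time, located along a trajectory $\gamma$, and call their contributions $f_\gamma$. Then $\mathbb E\langle X_1(t)\rangle^2\ge\sum_\gamma\mathbb Ef_\gamma^2$.

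A gate on $\gamma$ acts as

$$XI\to\cos\alpha\,XI-\sin\alpha\,ZX,\qquad XZ\to\cos\alpha\,XZ-\sin\alpha\,IX .$$

The mirror-image rules have $+\sin\alpha$. So a hop exchanges $X$ with its neighbor and toggles that neighbor between $I$ and $Z$, with a sign fixed by the direction alone. A gate off $\gamma$, averaged over its angle, exchanges $I$ and $Z$ with probability $\epsilon/2$.

Averaging over the angles off $\gamma$ therefore turns $f_\gamma$ into

$$\pm A_\gamma\sin\theta\;\mathbb E[\mu^k\,|\,\gamma].$$

Here $A_\gamma$ is the product of the sines and cosines along $\gamma$. The integer $k\le R_1$ counts the stirring labels exchanged an odd number of times with the tagged one. Also, $\mathbb EA_\gamma^2$ is exactly the stirring probability of $\gamma$. Jensen's inequality and Lemma 1 give

$$\mathbb E\langle X_1(t)\rangle^2\ge\sin^2\theta\,\mu^{2\mathbb Ek}\ge\sin^2\theta\,\mu^{C_0\sqrt t}.$$

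Equation (1) yields the lower bound.

*Upper bound.* Let $P$ be a parity-odd Pauli string in $A$. Erase the gates farther than $3t$ from $A$, which leaves $\rho_A(t)$ unchanged, and put $x_0=-5t$. Then $\langle X_{x_0}P\rangle=\sin\theta\,\langle P\rangle$ at time $t$.

The operator $X_{x_0}P$ is a Majorana monomial on a set $I$. This set differs by at most $2N_A+1$ elements from the set of all Majoranas on $[x_0,0]$. The evolved covariance matrix $\Gamma$ is orthogonal, so Wick's theorem gives

$$\langle X_{x_0}P\rangle^4=\det\big(1-\Gamma_{II^c}\Gamma_{II^c}^{\mathsf T}\big)\le e^{-\|\Gamma_{II^c}\|_2^2}.$$

Changing $I$ by one element changes $\|\Gamma_{II^c}\|_2^2$ by at most one.

Each gate equals $e^{-\alpha(a_xa_{x+1}+b_xb_{x+1})/2}$. The circuit therefore rotates both Majorana species by the same orthogonal matrix $O$. Let $E$ project on $[x_0,0]$, and set $K=O^{\mathsf T}EO$. We obtain

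$$\langle P\rangle^2\le Ce^{-\|[K,G]\|_2^2/2}.$$

Since $[K,G]=(1-\mu^2)(1-\mu\mathsf S)^{-1}[K,\mathsf S](1-\mu\mathsf S)^{-1}$, it follows that

$$\langle P\rangle^2\le Ce^{-\beta F},\qquad F=\|[K,\mathsf S]\|_2^2,\qquad\beta=\tfrac12\tan^4\tfrac\theta2\le\tfrac12 .$$

The law of $K$ is invariant under $K_{xy}\to d_xd_yK_{xy}$ for any signs $d_x$. Choose these signs at random, and put $s_x=d_xd_{x+1}$. The $s_x$ are independent, and

$$F=\sum_{x,y}(K_{x+1,y+1}-s_xs_yK_{xy})^2 .$$

Let $n_x=K_{xx}$. Because $K$ is a projector, $v_x:=\sum_{y\ne x}K_{xy}^2=n_x(1-n_x)\le\frac14$. The sign average of $F$ is

$$\sum_x(n_{x+1}-n_x)^2+2\sum_xv_x=\mathcal J .$$

Flipping one $s_x$ changes $F$ by at most $8\sqrt{v_xv_{x+1}}$. The squares of these bounds sum to at most $8\mathcal J$. The bounded-differences inequality then gives

$$\mathbb E_s\,e^{-\beta F}\le e^{-\beta\mathcal J+\beta^2\mathcal J}\le e^{-\beta\mathcal J/2}.$$

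The matrix $K$ is built by applying the layers to $E$ in reverse order. Each gate conserves $n_x+n_{x+1}$, and a uniform angle equalizes the two conditional means. Near the origin, $n$ starts as a step. Lemma 2 gives $\mathbb E\langle P\rangle^2\le Ce^{-c\sqrt t}$. Summing over $P$ and using Eq. (1) proves the upper bound.

The crossing follows whenever $C_0|\ln\cos\theta_2|$ is smaller than the constant $c$ obtained for $\theta_1$. ∎

*Proof of Theorem 3.* Second moments of random free-fermion circuits reduce to exclusion processes; see, for example, Ref. [17]. Let $e_I$ be the basis $k$-form of a Majorana set $I$. Then

$$\mathbb E\big[e_I(t)\otimes e_I(t)\big]=\sum_{I'}\Pr[I\to I']\;e_{I'}\otimes e_{I'},\tag{8}$$

where the probability is that of stirring. For one gate this is Schur's lemma on $\wedge^k\mathbb R^4$. At $k=2$ the space splits into two inequivalent three-dimensional parts, and each basis form has equal weight in both.

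Let $P$ be an odd string in $A$. Its Majorana set is a step outside $A$. By Eq. (8), $\mathbb E\langle P(t)\rangle^2$ is the average squared initial expectation of the stirred monomial.

Two adjacent sites that both carry the identity have their four Majoranas all present or all absent. So the stirred string has Pauli weight at least $\mathcal J/3$. Each nonidentity site contributes a factor of modulus at most $\max(\sin\theta,\cos\theta)<1$. Lemma 2, with Eqs. (7) and (1), gives the upper bound.

The quartic cumulants $\Delta_I$ transform as a 4-form under matchgates. Take four Majoranas $I$ in $A$, and a set $I'$ with $\Delta_{I'}(0)\ne0$. Equations (1) and (8) and Lemma 3 give

$$\overline{\mathcal{NG}}\ge\tfrac12\mathbb E|\Delta_I(t)|^2\ge\tfrac12\Pr[I\to I']\,|\Delta_{I'}(0)|^2\ge c\,t^{-2}.\qquad∎$$

In the mixed example, write the Bloch vector as $(x,0,z)$. The quartic monomial $X_1X_3$ has expectation $x^2$ and Wick value $x^4+x^2z^2$, so its cumulant is $x^2(1-r^2)$. In the pure example, $Z_1Z_2$ has cumulant $\sin^22\vartheta$.

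***Magic under Uniform Clifford Circuits.***— Identify Pauli strings, up to phase, with vectors over $\mathbb F_3$. By Witt's theorem, a random gate maps a nonzero vector uniformly onto the 80 nonzero two-site vectors. It maps an independent pair uniformly onto the 2160 pairs with the same nonzero symplectic product, or onto the 1920 independent commuting pairs. Counting gives three rules:

1. One vector vanishes on a given site with probability $1/10$.
2. Two independent vectors both vanish on a given site with probability $1/90$ if they do not commute, and $0$ if they commute.
3. Of two independent vectors, the first vanishes on the left site and the second on the right site with probability $1/30$ if they commute, and $0$ otherwise.

By rule 1, each end of a string moves outward with probability $9/10$ and inward with probability $1/10$ [18]. The ends of two strings interact, much like the replica domain walls of Ref. [19]. We control this interaction with a Lyapunov function built from ranks across cuts, the data underlying the clipped gauge [20].

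**Lemma 4.** *Let $V$ be a two-dimensional space of strings supported in $A$. For fixed $k$ and $t\geq1$, the probability that $V(t)$ is supported on at most $k$ sites is at most $Ct\,(0.158)^t$.*

*Proof.* Give a bond the type $ab$, where $a$ and $b$ are the ranks of $V$ restricted to its left and to its right. Along the chain, $a$ is nondecreasing and $b$ is nonincreasing. The type thus runs from $02$ to $20$. Assign the weights

$$w_{02}=w_{20}=1,\qquad w_{11}=\tfrac8{25},\qquad w_{12}=w_{21}=\tfrac1{12},\qquad w_{22}=\tfrac1{60}.$$

Let $\Phi$ be the product of the weights of the bonds on which the next layer does *not* act. We show that each layer multiplies $\mathbb E\Phi$ by at most $0.158$.

A gate changes only the type of its own bond, independently of the other gates. Let its neighboring bonds have types $ab$ and $a'b'$. The vectors vanishing to the left of the gate restrict on it to a space $\mathsf X$ of dimension $a'-a$. Those vanishing to its right restrict to a space $\mathsf Y$ of dimension $b-b'$.

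After the gate, the new left rank is $a$ plus the rank of $\mathsf X$ on the left site. The new right rank is $b'$ plus the rank of $\mathsf Y$ on the right site. If $a=0$, then $\mathsf Y\subseteq\mathsf X$.

Rules 1–3 now give the following table, together with its mirror image. The middle column lists 90 times the probabilities of the new weights $(1,\frac8{25},\frac1{12},\frac1{60})$. The last column is an upper bound $e$ on the mean new weight.

| Neighboring types | $90\times$ probabilities | $e$ |
|---|---|---|
| $02,\,12$ | $(9,0,81,0)$ | $0.175$ |
| $12,\,22$ | $(0,0,9,81)$ | $0.0234$ |
| $12,\,11$ | $(0,9,81,0)$ | $0.107$ |
| $02,\,11$ | $(9,9,72,0)$ | $0.199$ |
| $02,\,22$ | $(1,0,32,57)$ or $(0,0,36,54)$ | $0.0513$ |
| $12,\,21$ | $(0,0,18,72)$ or $(0,3,12,75)$ | $0.0357$ |
| $02,\,21$ | $(1,0,41,48)$ or $(0,9,27,54)$ | $0.067$ |
| $02,\,20$ | $(2,0,64,24)$ or $(0,36,0,54)$ | $0.138$ |

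Where two options appear, the second is for independent commuting vectors. The first is for noncommuting vectors, and in row $12,21$ also for parallel ones. A gate between equal types reproduces that type.

Let $02=\sigma_0,\sigma_1,\dots,\sigma_q=20$ be the distinct types that enter $\Phi$, in order. The conditional mean of the new $\Phi$, divided by the old $\Phi$, is at most

$$\prod_{i=0}^{q-1}e(\sigma_i,\sigma_{i+1})\Big/\prod_{i=1}^{q-1}w_{\sigma_i}.$$

Note that $e(02,12)/w_{12}=2.1$. There are three cases:

- Sequences through $22$ give at most $60\max(0.0513,\,2.1\times0.0234)^2<0.158$.
- Sequences through $11$ give at most $\frac{25}8\max(0.199,\,2.1\times0.107)^2<0.158$.
- The remaining sequences give at most $\max(2.1^2\times0.0357,\ 2.1\times0.067,\ 0.138)<0.158$.

This proves the contraction.

The gate ensemble is invariant under inversion. So $\Pr[V\to V']$ equals the probability of $V'\to V$ in the reversed circuit. Applying the contraction to that circuit gives

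$$\Pr[V\to V']\le C\,(0.158)^t\,\Phi(V').$$

If $V'$ spans an interval of length $d$, then $\Phi(V')\le C(8/25)^{d/2}$. The light cone contains at most $Ct\,d^k$ such spaces supported on at most $k$ sites. Summing over $d$ proves the lemma. ∎

*Proof of Theorem 5(a).* Let $\delta>0$ be the smallest squared overlap of $\varphi$ with a stabilizer state. Let $m<1$ be its largest nonidentity Pauli expectation in modulus.

The outcome of measuring a nontrivial string is a sum modulo 3 of independent one-site outcomes. So each outcome has probability at least $\delta$. Choose $k$ with $9^{N_A}m^k\le3\delta$.

Suppose that all nontrivial strings in $A$ whose evolved weight is at most $k$ lie in one pair $\{P,P^\dagger\}$. The number $9^{N_A}W(u)$ is a sum of all Pauli expectations in $A$, with phases. The terms $\mathbb 1,P,P^\dagger$ add up to three times an outcome probability of $P$. Hence

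$$9^{N_A}W(u)\ge3\delta-9^{N_A}m^k\ge0 .$$

Nonzero mana therefore requires two independent strings of evolved weight at most $k$. They span a space supported on at most $2k$ sites. Apply Lemma 4 to the finitely many two-dimensional spaces in $A$. ∎

*Proof of Theorem 5(b).* It suffices to consider one site of $A$. Let $P$ and $Q$ be the Heisenberg evolutions of its operators $Z$ and $X$.

Suppose that at time $t$ the string $P$ is proportional to $Z_x^{\pm1}$ for some $x$. Since $\chi_\vartheta$ has an empty level, so does the one-site density matrix. Its only remaining off-diagonal element has modulus $|\langle Q\rangle|$. Equation (2) then gives $\min W\le-|\langle Q\rangle|/3$, and so $\mathcal M\ge\frac23|\langle Q\rangle|$.

In $\chi_\vartheta$, the two operators $Z^{\pm1}$ have expectation of modulus $\frac12\sqrt{4-3\sin^2\vartheta}$. The other six nonidentity Paulis have modulus $\frac12\sin\vartheta$. So $\kappa$ is the mean modulus over the 80 nonidentity two-site Paulis.

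Set $n=\lceil t^{2/3}\rceil$ and divide the evolution into three stages. Ends that lie in distinct gates move independently.

*Stage 1.* A bounded number of SUM gates extends $Q$ on both sides while keeping $P$ on one site. By prescribing the moves of the four ends, we then bring those of $P$ to $\pm n+O(1)$ and those of $Q$ to $\pm3n+O(1)$. This takes $O(n)$ layers and has probability $e^{-O(n)}$.

*Stage 2.* This lasts $t-O(n)$ layers. Let $\varsigma=\pm1$ denote an outward or inward step. We tilt the step distributions as follows:

- For the ends of $P$ we use the factor $3^{-\varsigma}$. The normalization is $3/5$ and the tilted drift is zero.
- For the ends of $Q$ we use the factor $\kappa^{\varsigma/2}$. The normalization is $(9\kappa+1)/(10\sqrt\kappa)$ and the tilted drift is $(9\kappa-1)/(9\kappa+1)>0$.

By Kolmogorov's inequality, four independent tilted walks stay within $n/2$ of their mean trajectories with probability tending to one. On this event $\mathcal E$ they occupy distinct gates, so the independent description is exact. Let $\ell$ be the span of $Q$ at the end of this stage. Undoing the tilt gives

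$$\mathbb E\big[1_{\mathcal E}\,\kappa^{\ell/2}\big]\ge\Big[\Big(\frac35\Big)^2\frac{(9\kappa+1)^2}{100\kappa}\Big]^te^{-O(n)}=\Lambda^te^{-O(n)}.$$

*Stage 3.* In the last $O(n)$ layers, force $P$ to shrink to one site, stay that short, and end as $Z_x^{\pm1}$. This has probability $e^{-O(n)}$, and the span of $Q$ grows by at most $O(n)$.

In the final layer, only the gate containing $P$ is conditioned, and its contribution to $|\langle Q\rangle|$ is at least a positive constant. Every other gate that meets $Q$ independently contributes the mean factor $\kappa<1$. There are at most $\ell/2+O(n)$ such gates.

Combining the three stages gives $\overline{\mathcal M}\ge\Lambda^te^{-O(n)}$. Finally, $\kappa$ increases with $\sin\vartheta$, and $\Lambda$ increases with $\kappa$ for $\kappa>1/9$. At $\sin\vartheta=0.767$ we have $\kappa>0.275$, which gives $\Lambda>0.15808$. ∎

***Proof of the Pontus-Mpemba Results.***— *(a)* The free gates preserve $|0\rangle^{\otimes N}$ up to a phase. So the resource of the direct route at time $T$ tends to zero as $\theta\to0$, while the preheated resource stays fixed and positive.

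For imaginarity and non-Gaussianity, the late-time claim follows from Eq. (4). For coherence and magic, couple the last $\tau$ layers of the two routes. The extra $T$ layers of the direct route increase $R_x$ by at most $T$. The proofs of Theorems 1 and 4 then apply with $g(n)$ replaced by $\min_{0\le j\le T}g(n+j)$.

*(b)* With positive probability a Haar gate acts inside $A$. The preheated coherence at time $T$ therefore has a positive limit as $\theta\to0$, which gives the initial ordering.

Now condition on the encounter graph of the free stage. Up to a phase, $\rho_{zz'}$ is the expectation of $|z'\rangle\langle z|\otimes\prod_ke^{-i\beta_kZ_k}$ in the preheated state. Averaging its squared modulus over the uniform angles replaces each factor with $\beta_k\neq0$ by $\mathbb 1$ or $Z_k$, independently and with equal probability.

The law of the preheated state is invariant under rotations of any site touched by a Haar gate. If $w$ such sites carry $Z$, we may thus average over their $3^w$ full-weight Pauli strings. By Parseval's identity, the squared expectations of these strings sum to at most $2^w$. This gives a bound $(2/3)^w$, and hence a factor $5/6$ for each encountered label that a Haar gate has touched.

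Let $z$ and $z'$ differ at $x$. The encountered labels occupy at least $(R_x-C)/2$ gate positions of the first preheating layer in $B$. Each of these gates is present independently with probability $\epsilon_B$. Hence

$$\mathbb E\big[|\rho_{zz'}|^2\,\big|\,\text{graph}\big]\le C(1-\epsilon_B/6)^{R_x/2}.$$

By Eq. (1) and Jensen's inequality, the preheated coherence is at most $C\sum_{x\in A}\mathbb E(1-\epsilon_B/6)^{R_x/8}$. Equation (3) and Lemma 1 give a vanishing ratio whenever $1-\frac12\sin^2\theta>(1-\epsilon_B/6)^{1/8}$.

*(c)* By Theorems 2 and 3, the direct routes decay at least as fast as $Ce^{-c\sqrt\tau}$.

Two gates can prepare a GHZ state on three adjacent sites of $B$, and in that state $Z_xZ_{x+1}$ has quartic cumulant one. The Haar measure has full support, so the preheated state has a nonzero mean squared cumulant. The proof of Theorem 3 then gives $\overline{\mathcal{NG}}\ge c\,\tau^{-2}$.

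In the same way, the preheated state has $\mathbb E\langle X_xY_{x+1}\rangle^2>0$ for some $x$ in $B$. The operator $X_1Y_2=-ib_1b_2$ is purely imaginary, so $\mathcal I\ge\frac12\langle X_1Y_2\rangle^2$ by Eq. (1). Under $\mathcal G_I$, Eq. (8) holds for monomials of the $b$ species, because a uniform planar rotation spreads each basis vector equally over the two sites. Lemma 3 with $k=2$ gives $\overline{\mathcal I}\ge c/\tau$. Both ratios therefore diverge. ∎
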